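\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{remark}
\newtheorem{setup}[theorem]{}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title[Invariant hypersurfaces and abelian covers]
{Invariant hypersurfaces of endomorphisms via abelian covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
D.-Q.~Zhang proved that an endomorphism $f$ of degree $>1$ of a normal
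projective $n$-fold has at most $n+1$ numerically proportional, ample,
$f^{-1}$-stable prime Cartier divisors, with equality only for the power map
of $\PP^n$. We give a short proof, which uses the first homology of the
complement and does not need his log canonical hypothesis. We also shorten
the proofs of his two companion theorems.
\end{abstract}

\subjclass[2020]{14E20, 14M25, 32H50}
\keywords{polarized endomorphism, totally invariant divisor, abelian cover,
projective space}

\maketitle

\section{Introduction}

All varieties are defined over $\C$, and our terminology for singularities is
that of \cite{KM}. The purpose of this note is to give a short proof of the
following theorem of D.-Q.~Zhang \cite[Theorem 1.1]{Zh}.

\begin{theorem}\label{A}
Let $f:X\to X$ be an endomorphism of degree $q^n>1$ of a normal projective
variety of dimension $n\ge 2$, and $H$ an ample Cartier divisor. Let
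$V_1,\dots,V_s$ be distinct prime divisors such that, for every $i$:
\begin{itemize}
\item[(1)] $V_i$ is Cartier, and $V_i\equiv d_iH$ with $d_i>0$;
\item[(2)] $f^{-1}(V_i)=V_i$.
\end{itemize}
Then $s\le n+1$. Equality holds if and only if $X\simeq\PP^n$ and there are
homogeneous coordinates in which
$$V_i=\{x_i=0\},\qquad f([x_1:\dots:x_{n+1}])=[x_1^q:\dots:x_{n+1}^q].$$
\end{theorem}

In \cite{Zh} it is also assumed that $X$ is log canonical around
$\bigcup V_i$. By Broustet--H\"oring \cite{BH}, this is automatic when $K_X$
is $\Q$-Cartier. We need neither assumption, since the canonical divisor does
not appear in our proof.

The two other main results of \cite{Zh} have shorter proofs as well. The first
is \cite[Theorem 1.2]{Zh}. It applies, for instance, to projective manifolds
of Picard number one.

\begin{theorem}\label{B}
Let $f:X\to X$ be an endomorphism of degree $>1$ of a normal projective
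variety of dimension $n\ge2$, $H$ an ample Cartier divisor, and
$V=\sum V_i\ne0$ a reduced divisor with $f^{-1}(V)=V$. Suppose that:
\begin{itemize}
\item[(1)] $-K_X\sim_\Q eH$ and $V_i\sim_\Q d_iH$, with $e$ and all $d_i$
rational;
\item[(2)] $X$ is log canonical around $V$;
\item[(3)] in case $V$ is irreducible, $K_X+V\sim_\Q0$ and $f$ is \'etale
outside $V\cup f^{-1}(\Sing X)$, the variety $X$ is smooth.
\end{itemize}
Then $e>0$, and $X$, the $V_i$ and their normalizations are rationally chain
connected.
\end{theorem}

Recall that $f$ is \emph{polarized} if $f^*H\sim qH$ for an ample Cartier
divisor $H$. The next statement contains \cite[Theorem 1.3]{Zh}, where it is
assumed that $n\le 3$ or that $f^*$ is a scalar on $N^1(X)$. Zhong
\cite[Theorem 1.1, Corollary 1.2]{Zho} removed that assumption by means of
the equivariant minimal model program, and deduced from \cite{BMSZ} that the
pair in (4) is toric.

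\begin{theorem}\label{C}
Let $X$ be a $\Q$-factorial klt projective variety of dimension $n$ and
Picard number $\rho$, and $f$ a polarized endomorphism of degree $q^n>1$. Let
$V_1,\dots,V_s$ be distinct prime divisors with $f^{-1}(V_i)=V_i$, and put
$V=\sum V_i$.
\begin{itemize}
\item[(1)] We have $s\le n+\rho$. If $s\ge1$, then $(X,V)$ is log canonical
and $X$ is uniruled.
\item[(2)] If $s\ge n+\rho-2$ and $X$ is not rationally connected, then $X$
is fibred over an elliptic curve, all fibres are normal and rationally
connected, and $f$ induces an endomorphism of degree $q$ of the curve.
\item[(3)] If $s\ge n+\rho-1$, then $X$ is rationally connected.
\item[(4)] If $s=n+\rho$, then $X$ is toric with boundary $V$, and $f$ is the
$q$-th power map on the torus $X\setminus V$, for a suitable origin. In
particular $K_X+V\sim0$, $f^*=q$ on $\Pic X$, and $f$ is \'etale outside $V$.
\end{itemize}
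\end{theorem}

\begin{setup}
{\bf Ingredients of the proofs.}
The proof of Theorem \ref{A} in \cite{Zh} cuts $X$ down to a surface through
a tower of log canonical pairs. It then uses the classification of surfaces
with endomorphisms, and returns to $X$ by a Cohen--Macaulayness criterion and
Mori's theorem on hyperplane sections.

We use two observations instead. First, $f$ multiplies a small loop around
$V_i$ by $q$. This makes $f$ factor through an abelian cover of
$X\setminus\bigcup V_i$ of degree at least $q^{s-1}$, so $s-1\le n$ (Lemma
\ref{cover}). Second, if equality holds then every iterate of $f$ \emph{is}
such a cover, and diagonalizing its group shows that the linear systems
$|kV_i|$ are spanned by divisors supported on $\bigcup V_i$ (Lemma
\ref{span}). The cotangent space at one point then identifies $X$ with
$\PP^n$. The whole proof is contained in \ref{setting}--\ref{proofA}. Beyond
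basic algebraic geometry and topology, it uses only the Riemann existence
theorem and the fact that a numerically trivial line bundle has an
algebraically trivial power.

The same two lemmas give the bound and part (4) of Theorem \ref{C}. The
assertions about rational curves still rest on general theorems, which are
listed in \ref{facts}, but no minimal model program is run. For Theorem
\ref{B} we keep the outline of \cite{Zh}. The gain there is Lemma
\ref{irred}, which replaces the theorem of Hwang--Nakayama
\cite[Theorem 2.1]{HN}.
\end{setup}

\begin{remark}
(1) Lemma \ref{cover} is a topological form of Kummer theory. Its loops are
dual to the logarithmic $1$-forms used in \cite{HN} and \cite{MZ}.

(2) Passing from Galois endomorphisms to toric structures is a known idea.
Moraga--Y\'a\~nez--Yeong \cite{MYY} do so for complements on varieties of
Fano type. Jiang--Luo \cite[Theorem 1.4]{JL} do so for rationally connected
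manifolds, by combining invariant theory with the growth of degrees under
iteration. Lemma \ref{span} is in the same spirit. What makes it applicable
here is that the number of the $V_i$ alone forces $f$ to be abelian Galois,
on any normal $X$.

(3) When $X=\PP^n$ is given in advance, more is now known. See \cite{CL} for
sharp bounds in every codimension, and \cite{LM} for the linearity of
$f^{-1}$-stable subvarieties. We use none of the papers mentioned in this
remark.
\end{remark}

\section{Proofs of Theorems \ref{A}--\ref{C}}

\begin{setup}\label{setting}
{\bf Setting.}
Let $X$ be a normal projective variety of dimension $n\ge1$, and $f$ an
endomorphism with $f^*H\equiv qH$, where $H$ is ample and Cartier and $q>1$.
Then $f$ is finite of degree $q^n$. For a Weil divisor $D$ put
$\deg D=D\cdot H^{n-1}$; this is a positive integer if $D$ is effective and
nonzero. By the projection formula, $f^*D\cdot(f^*H)^{n-1}=q^n\deg D$, that
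is,
\begin{equation}\label{degree}
\deg f^*D=q\deg D.
\end{equation}
Let $V_1,\dots,V_s$ ($s\ge1$) be distinct prime divisors with
$f^{-1}(V_i)=V_i$. By \eqref{degree} we have $f^*V_i=qV_i$, so $q$ is an
integer. Put $V=\sum V_i$ and $U=X\setminus V$, and let
$$r=\rank\,\{\text{numerically trivial Cartier divisors supported on }V\}.$$
The setting is preserved if $(f,q)$ is replaced by $(f^k,q^k)$.
\end{setup}

\begin{lemma}\label{cover}
We have $r\le n$. If $r=n$, then $f:U\to U$ is an \'etale Galois cover with
abelian group.
\end{lemma}

\begin{proof}
Consider the lattice $A=H_1(U,\Z)/\text{torsion}$ and its saturated
sublattice
$$N=\{\gamma\in A\mid f_*\gamma=q\gamma\}.$$
Let $\gamma_i\in A$ be the class of a small positive loop around $V_i$, at a
point where $X$ and $V$ are smooth. These points of $V_i$ form a connected
set, so $\gamma_i$ is well defined. At a general point of $V_i$, the map $f$
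has the form $(z_1,\dots,z_n)\mapsto(z_1^q,z_2,\dots,z_n)$ in local
coordinates. Hence $\gamma_i\in N$.

Let $D=\sum a_iV_i$ be Cartier and numerically trivial. Some positive
multiple $mD$ is algebraically trivial \cite[Corollary 1.4.38]{La}, so
$\OO_X(mD)$ has a continuous trivialization. This turns its tautological
rational section into a continuous map $U\to\C^*$, whose winding number is a
homomorphism $A\to\Z$ sending $\gamma_i$ to $ma_i$. As $D$ varies, the
vectors $(a_i)$ span a group of rank $r$. So the $\gamma_i$ span a group of
rank at least $r$, and $\rank N\ge r$.

The endomorphism $f_*$ of the finite group $A/qA$ kills the subgroup $N/qN$.
Therefore its cokernel
$$G=A/(qA+f_*A)$$
has order at least $q^r$. Let $U'\to U$ be the connected Galois covering
defined by the surjection $\pi_1(U)\to G$. Since $f_*\pi_1(U)$ dies in $G$,
the map $f$ factors as
$$U\xrightarrow{\ h\ }U'\longrightarrow U.$$
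Finite topological coverings and finite \'etale covers form equivalent
categories \cite[XII, 5.1]{SGA}, so $U'$ and $h$ are algebraic. As $U'$ is
normal and connected, it is irreducible. As $f$ is finite, so is $h$. Thus
$$q^n=|G|\cdot\deg h\ge q^r.$$
If $r=n$, then $h$ is a finite birational morphism onto a normal variety,
hence an isomorphism.
\end{proof}

\begin{lemma}\label{span}
Suppose that $r=n$, and let $D$ be a Cartier divisor supported on $V$. Then
$H^0(X,\OO_X(D))\subset\C(X)$ is spanned by functions whose divisors are
supported on $V$.
\end{lemma}

\begin{proof}
Replace $f$ by an iterate so that $q>\deg D$, and let $G$ be its Galois
group, given by Lemma \ref{cover}. Since $X$ is normal and $f$ is finite, $G$
acts on $X$. It preserves each $V_i=f^{-1}(V_i)$, so it acts on
$H^0(X,\OO_X(D))$. As $G$ is finite and abelian, this space is spanned by
eigenfunctions.

Let $\varphi$ be one of them, and let $Z$ be obtained from $\dv\varphi$ by
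deleting the components $V_i$. Then $0\le Z\le\dv\varphi+D$, and $Z$ is
$G$-invariant. Since $f$ is Galois and \'etale over $U$, we have $Z=f^*Z'$
for an effective Weil divisor $Z'$. By \eqref{degree},
$$q\deg Z'=\deg Z\le\deg D<q.$$
Hence $Z'=0$, and so $Z=0$.
\end{proof}

\begin{setup}\label{proofA}
{\bf Proof of Theorem \ref{A}.}
The Cartier divisor $f^*V_1$ is a positive multiple of $V_1$, and
$(f^*V_1)^n=q^nV_1^n$. So $f^*H\equiv qH$, and we are in the setting
\ref{setting}. The $V_i$ are numerically proportional, so $r=s-1$. Lemma
\ref{cover} gives $s\le n+1$.

Suppose that $s=n+1$. Number the divisors so that $d_{n+1}$ is the largest
$d_i$, and put $W=V_{n+1}$. We first show that $V_i\sim W$ for all $i$. The
$n$ ample divisors $V_1,\dots,V_n$ have a common point $p$. Choose $a>0$ with
$aW$ very ample. By Lemma \ref{span}, $H^0(X,\OO_X(aW))$ is spanned by
functions $\varphi$ with
$$\dv\varphi=a_1V_1+\dots+a_nV_n-bW,\qquad a_i\in\Z_{\ge0},\quad
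b=\frac{a_1d_1+\dots+a_nd_n}{d_{n+1}}\in\Z.$$
If $\varphi$ is not constant, then some $a_i>0$, so the member
$\dv\varphi+aW$ of $|aW|$ passes through $p$. Since $p$ is not a base point,
it follows that $p\notin W$.

Thus the nonconstant $\varphi$ lie in the maximal ideal $\mm$ of $\OO_{X,p}$.
By very ampleness they span $\mm/\mm^2$, which has dimension at least $n$.
Because the $V_i$ are Cartier, $\varphi\in\mm^{a_1+\dots+a_n}$. So $\varphi$
can be nonzero in $\mm/\mm^2$ only if
$$\dv\varphi=V_i-(d_i/d_{n+1})W$$
for some $i\le n$. Each $i$ gives at most one such $\varphi$ up to a scalar,
so all $n$ values of $i$ must occur. Then $d_i/d_{n+1}$ is an integer in
$(0,1]$, and $V_i\sim W$.

Put $L=\OO_X(W)$, and let $x_i\in H^0(X,L)$ have divisor $V_i$
($1\le i\le n+1$). Lemma \ref{span} now says that $H^0(X,L^{\otimes k})$ is
spanned by the monomials of degree $k$ in the $x_i$. In other words,
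$$\C[x_1,\dots,x_{n+1}]\longrightarrow\bigoplus_{k\ge0}H^0(X,L^{\otimes k})$$
is surjective. As $L$ is ample, this embeds $X$ as a closed subvariety of
$\PP^n$. So $X=\PP^n$ and $V_i=\{x_i=0\}$. From $f^*V_i=qV_i$ we get
$f=[c_1x_1^q:\dots:c_{n+1}x_{n+1}^q]$ with $c_i\in\C^*$. Replacing $x_i$ by
$\lambda_ix_i$, where $\lambda_i^{q-1}=c_i$, makes all $c_i$ equal to $1$.
Conversely, the $n+1$ coordinate hyperplanes satisfy (1) and (2) for the
power map. \qed
\end{setup}

The rest of the paper concerns Theorems \ref{B} and \ref{C}.

\begin{setup}\label{facts}
{\bf General results used below.}
\begin{itemize}
\item[(a)] If an irreducible curve $C$ lies in the smooth locus of a normal
projective variety $X$ and $K_X\cdot C<0$, then every point of $C$ lies on a
rational curve (\cite{MM}, \cite[II.5.8]{Ko96}). Hence, if $\deg K_X<0$, then
$X$ is uniruled and all its points lie on rational curves.
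\item[(b)] Fano manifolds are simply connected (\cite{Ca}, \cite{KoMM}).
\item[(c)] If $(S,B)$ is a projective log canonical pair with $B\ge0$ and
$-(K_S+B)$ ample, then $S$ is rationally chain connected. A rationally chain
connected klt projective variety is rationally connected. See
\cite[Corollaries 1.3 and 1.5]{HM}.
\item[(d)] A klt projective variety $X$ has a maximal rationally connected
fibration. This is a proper flat surjection $\pi:X^0\to Y^0$ between dense
open subsets of $X$ and of a non-uniruled projective manifold $Y$. Its fibres
are normal, irreducible and rationally connected, and a very general fibre
contains every rational curve that meets it. See \cite[IV.5]{Ko96}, combined
with (c) and \cite{GHS}. By the last property, a surjective endomorphism $f$
of $X$ induces a dominant rational map $g:Y\dashrightarrow Y$ with
$\pi\circ f=g\circ\pi$.
\item[(e)] The periodic points of a polarized endomorphism of degree $>1$ are
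Zariski dense \cite[Theorem 5.1]{Fa}.
\end{itemize}
\end{setup}

In the setting \ref{setting}, the ramification formula reads
\begin{equation}\label{ram}
K_X=f^*K_X+(q-1)V+\Delta,\qquad\Delta\ge0.
\end{equation}
By \eqref{degree}, it gives
\begin{equation}\label{ramdeg}
-\deg(K_X+V)=\deg\Delta/(q-1)\ge0,\qquad\text{so}\quad\deg K_X<0.
\end{equation}

The next lemma is a case of \cite[Proposition 2.1]{Zh}. As in that paper, it
comes from the behaviour of discrepancies under finite maps.

\begin{lemma}\label{lc}
In the setting \ref{setting}, suppose that $K_X$ and $V$ are $\Q$-Cartier and
that $X$ is log canonical around $V$. Then so is $(X,V)$.
\end{lemma}

\begin{proof}
By \eqref{ram}, $f^*(K_X+(1-1/q)V)=K_X-\Delta$. The pair $(X,-\Delta)$ is log
canonical around $f^{-1}(V)=V$. A pair is log canonical if and only if its
crepant pullback by a finite surjection is \cite[Proposition 5.20]{KM}. So
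$(X,(1-1/q)V)$ is log canonical around $V$. Apply this to $(f^k,q^k)$ and let
$k\to\infty$.
\end{proof}

\begin{lemma}\label{irred}
In the setting \ref{setting}, suppose that $X$ is smooth and simply
connected, $V$ is irreducible, and $f$ is \'etale over $U$. Then $n=1$.
\end{lemma}

\begin{proof}
Call a based loop in $U$ a meridian if it follows a path towards a general
point of $V$, circles $V$ once, and returns along the path. Since
$\pi_1(X)=1$, the meridians generate $\pi_1(U)$. The ramification index of
$f$ is $q$ at every point over a general point of $V$. So the image of a
meridian is the $q$-th power of a meridian, and the $q$-th power of any
meridian lifts to a meridian. Hence $f_*\pi_1(U)$ is generated by the $q$-th
powers of all meridians, and is a normal subgroup.

Thus $f$ is Galois, with a group $G$ of order $q^n$. The inertia group
$I\subset G$ of the prime divisor $V=f^{-1}(V)$ has order $q$, and
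$X/I\to X/G=X$ is unramified in codimension one. By purity of the branch
locus this map is \'etale, hence an isomorphism. So $q^n=q$.
\end{proof}

\begin{setup}
{\bf Proof of Theorem \ref{B}.}
A surjective endomorphism of a projective variety is finite, so $f^{-1}$
permutes the $V_i$. If $V$ is reducible, we replace $f$ by an iterate for
which this permutation is trivial. Then $f^*V_1=qV_1$ with $q^n=\deg f$, and
we are in the setting \ref{setting}. By \eqref{ramdeg}, $e\ge\sum d_i>0$.

In fact $e>d_i$ for each $i$. Otherwise $V$ is irreducible, $K_X+V\sim_\Q0$
and $\Delta=0$. By purity, $f$ is then \'etale outside
$V\cup f^{-1}(\Sing X)$. So $X$ is a Fano manifold by (3), and \ref{facts}(b)
and Lemma \ref{irred} contradict $n\ge2$.

Thus $-(K_X+V_i)$ is ample. Since $V-V_i$ is effective and $\Q$-Cartier,
Lemma \ref{lc} shows that $(X,V_i)$ is log canonical around $V_i$. By
adjunction \cite[\S4.1]{Ko13}, the normalization $S$ of $V_i$ carries an
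effective $\Q$-divisor $B$ such that $(S,B)$ is log canonical and
$K_S+B\sim_\Q(K_X+V_i)|_S$. By \ref{facts}(c), $S$ is rationally chain
connected, and hence so is $V_i$. Finally, by \ref{facts}(a) every point of
$X$ lies on a rational curve, and this curve meets the ample divisor $V_1$.
So $X$ is rationally chain connected. \qed
\end{setup}

\begin{setup}
{\bf Proof of Theorem \ref{C}(1) and (4).}
We may assume that $s\ge1$. Let $\rho'\le\rho$ be the dimension of the span
of the $V_i$ in $N^1(X)$. Then $r=s-\rho'$, so $s\le n+\rho'\le n+\rho$ by
Lemma \ref{cover}. The rest of (1) follows from Lemma \ref{lc},
\eqref{ramdeg} and \ref{facts}(a).

Suppose that $s=n+\rho$. Then $r=n$ and $\rho'=\rho$, so some very ample
divisor $D$ is supported on $V$. Taking divisors shows that $\OO(U)^*/\C^*$
is free of rank $m\le r=n$. Let $t_1,\dots,t_m$ represent a basis. By Lemma
\ref{span}, the embedding $X\subset\PP^N$ defined by $|D|$ is given on $U$ by
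Laurent monomials in the $t_j$. So $U$ lies in the image $T$ of a
homomorphism from $(\C^*)^m$ to the standard torus of $\PP^N$. For dimension
reasons, $m=n$ and $X$ is the closure of $T$. Being normal, $X$ is a toric
variety with torus $T$.

The boundary $X\setminus T$ lies in $V$ and has $n+\rank\Cl(X)\ge s$
components, which generate $\Cl(X)$ \cite[\S3.4]{Fu}. So it equals $V$, and
the $t_j$ are coordinates on $U=T$. Comparing divisors gives
$f^*t_j=c_jt_j^q$ with $c_j\in\C^*$, and we rescale the $t_j$ so that
$c_j=1$. Finally, $K_X+V\sim0$ as for any toric pair, and $f^*=q$ on
$\Cl(X)\supset\Pic X$ because $f^*V_i=qV_i$. \qed

Note that the bound and (4) used only that $X$ is normal and that the $V_i$
are $\Q$-Cartier.
\end{setup}

\begin{setup}
{\bf Proof of Theorem \ref{C}(2) and (3).}
Suppose that $X$ is not rationally connected. Take $\pi$, $Y$ and $g$ as in
\ref{facts}(d), so that $\dim Y\ge1$.
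\end{setup}

\begin{claim}\label{fibre}
Every $V_i$ dominates $Y$, and $s\le n+\rho-1-\dim Y$.
\end{claim}

\begin{proof}
Suppose that $V_i$ does not dominate $Y$. Then $\operatorname{ord}_{V_i}$
restricts to a nontrivial, hence divisorial, valuation of $\C(Y)$. After
blowing up $Y$, this is a multiple of $\operatorname{ord}_E$ for a prime
divisor $E\subset Y$. As $f^*V_i=qV_i$, the map $g^k$ fixes the generic point
of $E$ and has ramification index $q^k$ there. Let $C\subset Y$ be a very
general complete intersection curve for a fixed very ample system. Each $g^k$
is a morphism near $C$. Since $Y$ is not uniruled, $K_Y\cdot g^k_*C\ge0$ by
\ref{facts}(a). The ramification formula for $g^k$ gives
$$K_Y\cdot C\ \ge\ K_Y\cdot g^k_*C+(q^k-1)\,E\cdot C\ \ge\ q^k-1$$
for all $k$, which is absurd.

For the inequality we may assume that $s\ge1$, so that $\dim Y<n$. Shrink
$Y^0$ so that on each fibre the $V_i$ cut out nonzero divisors, no two of
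which have a common component. By \ref{facts}(e), some fibre $F$ contains a
point fixed by some $f^k$. On $X^0\cap f^{-k}(X^0)$ the morphism
$\pi\circ f^k$ is constant along general fibres of $\pi$, hence along all of
them by flatness. So $f^k(F)=F$. After replacing $k$ by a multiple, $f^k|_F$
and the components of $V\cap F$ are as in \ref{setting}.

Take a prime divisor of $Y^0$ avoiding $\pi(F)$. The closure of its preimage
is a nonzero effective $\Q$-Cartier divisor disjoint from $F$. So the image
of $N^1(X)$ in $N^1(F)$ has dimension at most $\rho-1$. This image contains
the classes of the $s$ linearly independent divisors $V_i|_F$. Lemma
\ref{cover}, applied on $F$, gives $s-(\rho-1)\le\dim F=n-\dim Y$.
\end{proof}

Claim \ref{fibre} proves (3), and shows that $Y$ is a curve if
$s\ge n+\rho-2$. In that case the closed graph of $\pi$ contains no curve
$\{x\}\times Y$, because over $Y^0$ it is the graph of the proper morphism
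$X^0\to Y^0$. So $\pi$ extends to a morphism $X\to Y$ by Zariski's main
theorem, and its fibres are connected. Applying \eqref{degree} to a fibre
gives $\deg g=q>1$. As $Y$ is not rational, it is elliptic and $g$ is
\'etale.

It remains to treat an arbitrary fibre $X_y$. We use a trace argument, as in
\cite[Proposition 1.2]{JL}. The set $g^{-k}(y)$ has $q^k$ elements, so for
large $k$ it contains a point $y'\in Y^0$. The base change
$X'=X\times_{Y,g^k}Y$ is connected and \'etale over $X$, hence is a normal
variety. The morphism $\phi=(f^k,\pi):X\to X'$ is finite and surjective, so
the normalized trace splits $\OO_{X'}\to\phi_*\OO_X$. Restrict to the fibre
of $X'$ over $y'$, which is $X_y$. We find that $\OO_{X_y}$ is a direct
summand of $\phi_*\OO_{X_{y'}}$ as an $\OO_{X_y}$-module. A subring of a
normal domain which is a direct summand in this sense is a normal domain. So
$X_y$ is normal. It is irreducible and rationally connected because it is the
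image of $X_{y'}$. This completes the proof of Theorem \ref{C}. \qed

\begin{thebibliography}{KoMM}

\bibitem[BH]{BH} A.~Broustet and A.~H\"oring, Singularities of varieties
admitting an endomorphism, Math. Ann. \textbf{360} (2014), 439--456.

\bibitem[BMSZ]{BMSZ} M.~Brown, J.~McKernan, R.~Svaldi and H.~Zong, A
geometric characterization of toric varieties, Duke Math. J. \textbf{167}
(2018), 923--968.

\bibitem[Ca]{Ca} F.~Campana, Connexit\'e rationnelle des vari\'et\'es de
Fano, Ann. Sci. \'Ecole Norm. Sup. \textbf{25} (1992), 539--545.

\bibitem[CL]{CL} W.~Chang and Y.~Luo, Sharp bounds for totally invariant
cycles of projective varieties, arXiv:2607.27738.

\bibitem[Fa]{Fa} N.~Fakhruddin, Questions on self maps of algebraic
varieties, J. Ramanujan Math. Soc. \textbf{18} (2003), 109--122.

\bibitem[Fu]{Fu} W.~Fulton, \emph{Introduction to toric varieties},
Princeton Univ. Press, 1993.

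\bibitem[GHS]{GHS} T.~Graber, J.~Harris and J.~Starr, Families of rationally
connected varieties, J. Amer. Math. Soc. \textbf{16} (2003), 57--67.

\bibitem[HM]{HM} C.~Hacon and J.~McKernan, On Shokurov's rational
connectedness conjecture, Duke Math. J. \textbf{138} (2007), 119--136.

\bibitem[HN]{HN} J.-M.~Hwang and N.~Nakayama, On endomorphisms of Fano
manifolds of Picard number one, Pure Appl. Math. Q. \textbf{7} (2011),
1407--1426.

\bibitem[JL]{JL} Z.~Jiang and Y.~Luo, Varieties admitting polarized Galois
endomorphisms, arXiv:2610.05248.

\bibitem[Ko96]{Ko96} J.~Koll\'ar, \emph{Rational curves on algebraic
varieties}, Springer, 1996.

\bibitem[Ko13]{Ko13} J.~Koll\'ar, \emph{Singularities of the minimal model
program}, Cambridge Univ. Press, 2013.

\bibitem[KoMM]{KoMM} J.~Koll\'ar, Y.~Miyaoka and S.~Mori, Rational
connectedness and boundedness of Fano manifolds, J. Differential Geom.
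\textbf{36} (1992), 765--779.

\bibitem[KM]{KM} J.~Koll\'ar and S.~Mori, \emph{Birational geometry of
algebraic varieties}, Cambridge Univ. Press, 1998.

\bibitem[La]{La} R.~Lazarsfeld, \emph{Positivity in algebraic geometry I},
Springer, 2004.

\bibitem[LM]{LM} Y.~Luo and S.~Meng, Totally invariant subvarieties of
$\mathbf P^n$, arXiv:2610.10103.

\bibitem[MZ]{MZ} S.~Meng and D.-Q.~Zhang, Characterizations of toric
varieties via polarized endomorphisms, Math. Z. \textbf{292} (2019),
1223--1231.

\bibitem[MM]{MM} Y.~Miyaoka and S.~Mori, A numerical criterion for
uniruledness, Ann. of Math. \textbf{124} (1986), 65--69.

\bibitem[MYY]{MYY} J.~Moraga, J.~I.~Y\'a\~nez and W.~Yeong, Polarized
endomorphisms of Fano varieties with complements, arXiv:2401.15506.

\bibitem[SGA1]{SGA} A.~Grothendieck, \emph{Rev\^etements \'etales et groupe
fondamental}, Lecture Notes in Math. \textbf{224}, Springer, 1971.

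\bibitem[Zh]{Zh} D.-Q.~Zhang, Invariant hypersurfaces of endomorphisms of
projective varieties, Adv. Math. \textbf{252} (2014), 185--203;
arXiv:1310.5944.

\bibitem[Zho]{Zho} G.~Zhong, Totally invariant divisors of int-amplified
endomorphisms of normal projective varieties, J. Geom. Anal. \textbf{31}
(2021), 2568--2593; arXiv:1905.05362.

\end{thebibliography}

\end{document}
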